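\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Cond}{Condition}
\newtheorem{Example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{On the exact dependence rate for the asymptotic normality of kernel density estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\maketitle

\begin{abstract}
We consider kernel density estimation for an arbitrary stationary function of an i.i.d.\ field on $\Zd$, assuming no regularity beyond the existence of the marginal density. Let $B_m$ be the $L^2$ error made by resampling the innovations at distance $m$ or more. If $\sum_l(2^{dl}B_{2^l})^{2/3}<\infty$, then the estimator is asymptotically normal at almost every point, under the minimal condition on the bandwidth. Dependence affects the limit only through exact ties. The condition is exact: for every decay rate that violates it, and every bandwidth sequence, there is a field for which the normalized estimator is not tight. For linear fields with arbitrary finite-variance innovations, the critical decay exponent of the coefficients is $3d/2$. In particular, absolute summability does not suffice, even if the innovations have a continuous density. The main tool is a covariance inequality that links all window widths.
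\end{abstract}

\section{Introduction}

Let $\{X_i\}_{i\in\Zd}$ be a stationary real random field whose marginal law $\mu$ has a density $p$, observed on finite sets $\Lambda_n\subset\Zd$. The estimator of Rosenblatt~\cite{Ros} and Parzen~\cite{Par} is
\[
f_n(x)=\frac1{|\Lambda_n|b_n}\sum_{i\in\Lambda_n}K\Big(\frac{x-X_i}{b_n}\Big).
\]
Our kernels are Lipschitz, with $\int K=1$ and $|K(u)|+|K'(u)|\le C/(1+u^2)$ almost everywhere. Of the bandwidth we ask only that
\begin{equation}\label{eq:bn}
b_n\to0\quad\text{and}\quad|\Lambda_n|b_n\to\infty .
\end{equation}
For independent observations, this gives at continuity points of $p$
\begin{equation}\label{eq:AN}
\xi_n(x):=(|\Lambda_n|b_n)^{1/2}\big(f_n(x)-\E f_n(x)\big)\Rightarrow\cN\Big(0,\,p(x)\int K^2\Big).
\end{equation}

How much dependence can \eqref{eq:AN} tolerate? Under mixing conditions, this question was studied by Robinson~\cite{Rob}, Tran~\cite{Tran} and El Machkouri~\cite{EM11}, among others. Many models, mixing or not, have the form
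\begin{equation}\label{eq:X}
X_i=\Phi(\epsilon_{i-k}:k\in\Zd),
\end{equation}
with $\Phi$ measurable and i.i.d.\ innovations $\epsilon_i$. Wu and Mielniczuk~\cite{WM} proved \eqref{eq:AN} for one-sided linear processes with absolutely summable coefficients and a Lipschitz innovation density. Linear fields were treated by Hallin et al.~\cite{HLT}, and then by Wang and Woodroofe~\cite{WW}, who allowed coefficients of order $|k|^{-q}$ with $q>3d/2$ at the price of a restriction on $b_n$. For nonlinear models see Lu~\cite{Lu} and Bardet et al.~\cite{BDLR} when $d=1$, and El Machkouri~\cite{EM14} for general $d$.

These results combine two hypotheses. One is a rate at which dependence decays. The other is regularity of the joint law, such as bounded bivariate densities or a smooth innovation density. The second hypothesis concerns objects that are not being estimated, and it fails for models as simple as an autoregression with discrete noise or a moving maximum. Without it, bounds on the integrated risk are available from Viennet~\cite{Vie}, Dedecker and Prieur~\cite{DP} and Dedecker and Merlev\`ede~\cite{DM}. We know of no general limit theorem for \eqref{eq:X} in that situation.

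In this paper we remove the second hypothesis and find the exact form of the first. Dependence is measured by the error $B_m$ of an $m$-approximation, as in~\cite{WW}. Theorem~\ref{thm:1} gives asymptotic normality at almost every point, for every field \eqref{eq:X} with a marginal density, under a series condition that places the critical rate at $B_m\approx m^{-d}$. The condition in~\cite{EM14}, which comes with bounded bivariate densities, forces $B_m=o(m^{-5d/2})$. Theorem~\ref{thm:2} shows that our series condition cannot be weakened at all, whatever the bandwidth.

We also ask what is needed at a \emph{prescribed} point, when the bivariate densities are bounded. Up to logarithms, the critical rate is then $m^{-3d/2}$ for general fields and $m^{-d}$ for linear ones (Theorems~\ref{thm:3} and~\ref{thm:4}). The latter rate corresponds to $q=3d/2$. Thus the exponent reached by Wang and Woodroofe is the true threshold when the innovation density is not assumed smooth. It also follows that the theorem of Wu and Mielniczuk becomes false if `Lipschitz' is replaced by `continuous'.

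The usual $m$-approximation bounds the effect of each coupling error by the Lipschitz constant of the kernel. We instead charge each pair of observations to the one that the coupling moves further, and count its possible partners in a window as wide as that displacement. The variance of this count is the quantity we wish to bound, at a shorter range and in a wider window. This yields a closed recursion over all window widths, with no reference to joint densities.

Section~\ref{sec:main} states the results and Section~\ref{sec:ex} gives examples and comparisons. Section~\ref{sec:clt} contains a central limit theorem for shrinking windows, which Section~\ref{sec:an} applies to $f_n$. The counterexamples are built in Section~\ref{sec:counter}, and two lemmas are proved in Section~\ref{sec:proofs}.

\section{Assumptions and main results}\label{sec:main}

From now on $\{X_i\}$ is of the form \eqref{eq:X}, with innovations in any measurable space, and $p$ exists. Write $|k|$ for the maximum norm on $\Zd$. Let $X_{i,m}$ be the value of $X_i$ after all $\epsilon_j$ with $|j-i|\ge m$ have been replaced by fresh independent copies. This coupling is familiar from $L^p$-$m$-approximability~\cite{HK}. Fix $\alpha\in(1,2]$ and set
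\[
\rho(y,z)=\min(1,|y-z|),\qquad B_m=\|\rho(X_0,X_{0,m})\|_\alpha,\quad m\ge1 .
\]
The main case is $\alpha=2$; smaller values accommodate heavy tails.

\begin{Cond}\label{cond:B}
$\displaystyle\sum_{l\ge0}\big(2^{dl}B_{2^l}\big)^{\alpha/(\alpha+1)}<\infty$.
\end{Cond}

Let $p_k$ be the density of the measure $A\mapsto\PP(X_0\in A,\,X_k=X_0)$, so that $p_0=p$. We say that the field has \emph{no ties} if $\PP(X_k=X_0)=0$ for all $k\ne0$.

\begin{Cond}\label{cond:L}
For each $k$ with $\PP(X_k=X_0)>0$, the ratio $|\Lambda_n\cap(\Lambda_n+k)|/|\Lambda_n|$ has a limit $\pi_k$.
\end{Cond}

For the other $k$, put $\pi_k=0$ and $p_k\equiv0$. Condition~\ref{cond:L} holds for the cubes $\{1,\dots,n\}^d$, where all the ratios tend to $1$. If there are no ties, it holds for arbitrary sets $\Lambda_n$.

\begin{Thm}\label{thm:1}
Assume Condition~\ref{cond:B}. There is a Lebesgue null set, depending only on the field, such that for $x$ outside it $\sum_kp_k(x)<\infty$ and
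\[
\xi_n(x)\Rightarrow\cN\Big(0,\ \sum_{k\in\Zd}\pi_kp_k(x)\int K^2\Big)
\]
whenever \eqref{eq:bn} and Condition~\ref{cond:L} hold. In particular, if there are no ties, then \eqref{eq:AN} holds under \eqref{eq:bn} alone.
\end{Thm}

\begin{Thm}\label{thm:2}
Let $\beta_m\downarrow0$ satisfy $\sum_l(2^{dl}\beta_{2^l})^{\alpha/(\alpha+1)}=\infty$. Let $\Lambda_n=\{1,\dots,n\}^d$, and fix $K$ and any $b_n$ satisfying \eqref{eq:bn}. There is a field with no ties, with $X_0$ uniform on $[0,1]$ and with $B_m\le\beta_m$ for all $m$, such that along a subsequence $|\xi_n(x)|\to\infty$ in probability for almost every $x\in[0,1]$.
\end{Thm}

We turn to prescribed points. The field is \emph{linear} if
\begin{equation}\label{eq:lin}
X_i=\sum_{k\in\Zd}a_k\epsilon_{i-k},\qquad\E\epsilon_0=0,\quad\E|\epsilon_0|^\alpha<\infty,\quad\sum_k|a_k|^\alpha<\infty .
\end{equation}
It is \emph{causal} if moreover $a_k=0$ whenever $k$ has a negative coordinate.

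\begin{Cond}\label{cond:D}
The density $p$ is bounded, and the pairs $(X_0,X_k)$, $k\ne0$, have densities bounded uniformly in $k$.
\end{Cond}

\begin{Thm}\label{thm:3}
Under \eqref{eq:bn} and Condition~\ref{cond:D}, the convergence \eqref{eq:AN} holds at every continuity point of $p$ in each of the following cases:
\begin{itemize}
\item[(i)] the field is linear and $m^dB_m\to0$;
\item[(ii)] $\alpha=2$ and $m^{3d/2}B_m\log m\to0$.
\end{itemize}
\end{Thm}

Neither exponent can be lowered. Let $\varphi$ be the standard normal density.

\begin{Thm}\label{thm:4}
Let $\alpha=2$, $\Lambda_n=\{1,\dots,n\}^d$ and $b_n=n^{-\gamma}$ with $0<\gamma<d$, and fix $K$. There are fields of the following two kinds, both satisfying Condition~\ref{cond:D}.
\begin{itemize}
\item[(i)] The field is linear and causal, with $a_k=O(|k|^{-3d/2}\log^{4d+4}|k|)$. The innovations have an even continuous density between $\varphi/3$ and $3\varphi/2$, and $p$ is positive and infinitely differentiable. There is no $x\in\R$ for which $\{\xi_n(x)\}$ is tight.
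\item[(ii)] $X_0$ is uniform on $[0,1]$, $B_m=O(m^{-3d/2}\log m)$, and $\{\xi_n(1/2)\}$ is not tight.
\end{itemize}
\end{Thm}

\begin{Rem}
By Theorems~\ref{thm:1} and~\ref{thm:2}, the bound $B_m=O(m^{-d}\log^{-r}m)$ guarantees asymptotic normality almost everywhere if and only if $r>1+1/\alpha$. By Theorem~\ref{thm:4}(ii), the null set in Theorem~\ref{thm:1} may contain points near which $p$ is constant.
\end{Rem}

The letters $C,c$ denote positive constants whose values may vary.

\section{Examples and discussions}\label{sec:ex}

For linear fields, Theorem~\ref{thm:1} takes a simple form.

\begin{Coro}\label{coro}
Suppose that the field \eqref{eq:lin} has a marginal density, and that $|a_k|\le w(|k|)$ for a nonincreasing $w$ with $\sum_{k\in\Zd}w(|k|)^{\alpha/(\alpha+1)}<\infty$. Then \eqref{eq:AN} holds for almost every $x$ under \eqref{eq:bn} alone.
\end{Coro}

\begin{proof}
The von Bahr--Esseen inequality~\cite{vBE} gives
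\[
B_{2^l}^\alpha\le C\sum_{|k|\ge2^l}|a_k|^\alpha\le C\sum_{j\ge l}2^{dj}w(2^j)^\alpha .
\]
As $t\mapsto t^{1/(\alpha+1)}$ is subadditive, the series in Condition~\ref{cond:B} is at most $C\sum_j2^{dj}w(2^j)^{\alpha/(\alpha+1)}<\infty$.

It remains to exclude ties. For $k\neq0$ we have $X_0-X_k=\sum_j(a_j-a_{j+k})\epsilon_{-j}$. Some of these differences are nonzero, which settles the case where $\epsilon_0$ has no atom. Otherwise infinitely many $a_j$ are nonzero, because $X_0$ has no atom. Since $a_j\to0$, each such $j$ lies between two nonzero differences on the line $j+k\mathbb Z$. Hence infinitely many differences are nonzero. By L\'evy's theorem~\cite{Levy}, a convergent series of independent terms has no atom if the masses of their largest atoms have product zero. This applies because $\epsilon_0$ is not constant.
\end{proof}

\begin{Example}
Let $\alpha=2$ and $a_k=O(|k|^{-q})$. Hallin et al.~\cite{HLT} need $q>\max(d+3,2d+1/2)$ and a restriction on $b_n$. Wang and Woodroofe~\cite{WW} need $q>3d/2$ and, for $b_n=n^{-\gamma}$, that $\gamma<d(q-d/2)/(q+d/2)$. They also assume causality, cubic regions, more than two moments and regularity of several densities. Corollary~\ref{coro} needs only $q>3d/2$ and the existence of $p$. Under their density assumptions, Theorem~\ref{thm:3}(i) removes the null set. Our kernels must have some decay, which theirs need not; compactly supported Lipschitz kernels and the Gaussian kernel are covered.
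\end{Example}

\begin{Example}
Let $\theta_k$ be the $L^2$ norm of the change in $X_k$ when $\epsilon_0$ is resampled, the physical dependence measure of Wu~\cite{Wu}. The Efron--Stein inequality gives $B_m^2\le\sum_{|k|\ge m}\theta_k^2$. El Machkouri~\cite{EM14} assumes Condition~\ref{cond:D} and $\sum_k|k|^{5d/2}\theta_k<\infty$. For $\theta_k\asymp|k|^{-q}$ this means $q>7d/2$. Theorem~\ref{thm:3}(ii) requires $q>2d$. Theorem~\ref{thm:1} requires $q>3d/2$, without Condition~\ref{cond:D}.
\end{Example}

\begin{Example}
Let $X_i=\lambda X_{i-1}+\epsilon_i$ with symmetric signs $\epsilon_i$. No pair $(X_0,X_k)$ has a density. Corollary~\ref{coro} applies whenever $X_0$ has one, which is the case for almost every $\lambda\in(1/2,1)$~\cite{Sol}. For an example with ties, let $X_i=\max(\epsilon_i,\epsilon_{i-1})$, where $\epsilon_0$ has an absolutely continuous distribution function $F$. Then $p_{\pm1}=pF/2$, and for $\Lambda_n=\{1,\dots,n\}$ the limit variance is $(1+F(x))p(x)\int K^2$.
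\end{Example}

\begin{Rem}
Wang and Woodroofe asked whether their condition on the coefficients can be reduced to absolute summability. The coefficients in Theorem~\ref{thm:4}(i) satisfy $\sum_k|k|^q|a_k|<\infty$ for every $0\le q<d/2$. So in every dimension the answer is negative for continuous innovation densities, however smooth $p$ may be. We do not address the question under their Lipschitz assumption.
\end{Rem}

\section{A central limit theorem for shrinking windows}\label{sec:clt}

In Sections~\ref{sec:clt}, \ref{sec:an} and~\ref{sec:proofs}, the letters $b$ and $s$ range over $\{1,\frac12,\frac14,\dots\}$, while the bandwidth $b_n$ remains arbitrary. Let $I_b(x)$ be the half-open dyadic interval of length $b$ that contains $x$. For a dyadic interval $I$, let $3I$ and $5I$ be the closed concentric intervals three and five times as long. Define
\[
\cL(I)=\{g:\R\to\R:\ g=0\text{ outside }5I,\ \operatorname{Lip}(g)\le1/|I|\}.
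\]
These functions are bounded by $5/2$. Let $h_I\in\cL(I)$ be the trapezoid equal to $1$ on $3I$. Put $N_l=2^{dl}$ and
\[
\bar g=g-\E g(X_0),\qquad c_k(g)=\Cov(g(X_0),g(X_k)),\qquad S_n(g)=\sum_{i\in\Lambda_n}\bar g(X_i).
\]
For $M\ge1$ let
\[
G_M=\{x\in[-M,M]:\ \mu[x-r,x+r]\le Mr\text{ for all }r>0\}.
\]
By Lebesgue's differentiation theorem, almost every point lies in some $G_M$. If $I$ meets $G_M$, then $\mu(5I)\le3M|I|$. Constants may depend on $M$. Finally, set
\[
e(I;Y,Y')=\E\Big[\Big(\frac{\rho(Y,Y')}{|I|}\Big)^\alpha\one\{Y\in5I\text{ or }Y'\in5I\}\Big],\qquad e_l(I)=e(I;X_0,X_{0,2^l}).
\]

\begin{Lem}\label{lem:1}
Let $I$ meet $G_M$ and let $g\in\cL(I)$. If $Y'$ has law $\mu$ and is independent of $W$, then for any $Y$,
\[
\E\big|(g(Y)-g(Y'))W\big|\le C\big(|I|\,e(I;Y,Y')\big)^{1/2}\|W\|_2 .
\]
\end{Lem}

The proof is in Section~\ref{sec:proofs}. We shall also use the following fact. If $X_i'$ is obtained from $X_i$ by resampling only some of the $\epsilon_j$ with $|j-i|\ge m$, then
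\begin{equation}\label{eq:third}
(X_i,X_{i,m})\text{ and }(X_i',X_{i,m})\text{ both have the law of }(X_0,X_{0,m}).
\end{equation}

Call $x$ \emph{regular} if it lies in some $G_M$ and
\begin{gather}
\lim_{R\to\infty}\limsup_{b\to0}\ \sup_{g\in\cL(I_b(x))}\frac1b\sum_{|k|>R}|c_k(g)|=0,\label{eq:R1}\\
\lim_{b\to0}\sum_{l:\,N_lb\ge\lambda}\big(N_le_l(I_b(x))\big)^{1/2}=0\quad\text{for every }\lambda>0.\label{eq:R2}
\end{gather}
At a regular point each $|c_k(g)|$ is $O(b)$, so there are $C$ and $b_*\in(0,1]$, depending on $x$, with
\begin{equation}\label{eq:var}
\sum_k|c_k(g)|\le Cb\qquad\text{for }b\le b_*,\ g\in\cL(I_b(x)).
\end{equation}

\begin{Thm}\label{thm:5}
Let $x$ be regular. Let $s_n\to0$ be dyadic with $|\Lambda_n|s_n\to\infty$, and let $g_n\in\cL(I_{s_n}(x))$. If $\Var S_n(g_n)/(|\Lambda_n|s_n)\to\sigma^2$, then $S_n(g_n)/(|\Lambda_n|s_n)^{1/2}\Rightarrow\cN(0,\sigma^2)$.
\end{Thm}

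\begin{proof}
We drop the index $n$ and write $I=I_s(x)$, $e_l=e_l(I)$. Let $\lambda$ in \eqref{eq:R2} tend to zero slowly enough with $n$, and let $L$ be the least index with $N_Ls\ge\lambda$. Then
\begin{equation}\label{eq:L}
N_Ls\to0,\qquad\sum_{l\ge L}(N_le_l)^{1/2}=o\big((N_Ls)^{1/2}\big).
\end{equation}
In particular $e_L=o(s)$. Choose integers $m$ with $m/2^L\to\infty$ and $m^ds\to0$, and partition $\Zd$ by a grid of cubes $Q$ of side $m$. Call $i$ \emph{interior} if its cube contains all $j$ with $|j-i|<2^L$. Averaging over translates of the grid shows that, for one of them, only $o(|\Lambda|)$ sites of $\Lambda$ fail to be interior. We use that translate.

Put $S_Q=\sum_{i\in\Lambda\cap Q}\bar g(X_i)$. Let $S_Q'$ be the same sum with the innovations outside $Q$ resampled, independently for each $Q$. The $S'_Q$ are independent, and $S_Q'$ has the law of $S_Q$. Let $D_Q=S_Q-S_Q'$.

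\emph{Step 1: uniform integrability.} Let $Z_Q$ count the $i\in\Lambda\cap Q$ with $X_i\in5I$, and let $J=I_{2s}(x)$, so that $\one_{5I}\le h_J$. On the event $Z_Q>2(2R+1)^d$ we have
\[
Z_Q^2\le2\sum_{i,j\in\Lambda\cap Q,\ |i-j|>R}h_J(X_i)h_J(X_j).
\]
The expectations of the right side add up to at most $2|\Lambda|\big(\sum_{|k|>R}|c_k(h_J)|+Cm^ds^2\big)$. Since $|S_Q|\le CZ_Q+Cm^ds$, condition \eqref{eq:R1} yields
\begin{equation}\label{eq:UI}
\lim_{t\to\infty}\limsup_{n\to\infty}\frac1{|\Lambda|s}\sum_Q\E\big[S_Q^2\one\{|S_Q|>t\}\big]=0 .
\end{equation}

\emph{Step 2: neighboring cubes.} By \eqref{eq:third} and Lemma~\ref{lem:1} with $W=1$, an interior site contributes at most $C(se_L)^{1/2}=o(s)$ to $\E|D_Q|$. Any other site contributes at most $Cs$. Hence $\sum_Q\E|D_Q|=o(|\Lambda|s)$. Now
\[
D_Q^2\le2t|D_Q|+4S_Q^2\one\{|S_Q|>t\}+4(S'_Q)^2\one\{|S'_Q|>t\},
\]
so \eqref{eq:UI} gives $\sum_Q\E D_Q^2=o(|\Lambda|s)$. Call two cubes adjacent if their distance is at most $1$. The sum of $|\E D_QD_{Q'}|$ over adjacent pairs is at most $3^d\sum_Q\E D_Q^2$.

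\emph{Step 3: distant cubes.} For non-adjacent cubes,
\[
\E D_QD_{Q'}=\E S_QS_{Q'}-\E S_QS'_{Q'}-\E S'_QS_{Q'} .
\]
The first terms contribute at most $|\Lambda|\sum_{|k|>m}|c_k(g)|=o(|\Lambda|s)$, by \eqref{eq:R1}. For the others fix $i\in\Lambda$. Let $W_l$ be the sum of $S'_{Q'}$ over the cubes $Q'$ that are not adjacent to the cube of $i$ and whose distance from $i$ lies in $[2^l,2^{l+1})$. This sum is empty unless $2^{l+1}>m$, which forces $l\ge L$. It is centered and independent of $X_{i,2^l}$, and $\E W_l^2\le CN_ls$ by \eqref{eq:var}. By Lemma~\ref{lem:1} and \eqref{eq:L},
\[
\sum_l|\E\bar g(X_i)W_l|=\sum_l\big|\E(g(X_i)-g(X_{i,2^l}))W_l\big|\le Cs\sum_{l\ge L}(N_le_l)^{1/2}=o(s),
\]
uniformly in $i$.

Steps 2 and 3 show that $\E(\sum_QD_Q)^2=o(|\Lambda|s)$. So we may replace $S_n(g_n)$ by $\sum_QS'_Q$, without changing the limiting variance. Lindeberg's condition follows from \eqref{eq:UI} and $|\Lambda|s\to\infty$.
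\end{proof}

\section{Asymptotic normality by coupling}\label{sec:an}

Theorems~\ref{thm:1} and~\ref{thm:3} will follow from Theorem~\ref{thm:5} and the next two propositions.

\begin{Prop}\label{prop:1}
Under Condition~\ref{cond:B}, almost every point is regular.
\end{Prop}

\begin{Prop}\label{prop:2}
Under the hypotheses of Theorem~\ref{thm:3}, every point is regular.
\end{Prop}

Both rest on one covariance inequality. Define
\[
V_l(I)=\sup_{g\in\cL(I)}\sum_{|k|<2^{l+2}}|c_k(g)|,\qquad
\Gamma_l(I)=\sup_{g\in\cL(I)}\sum_{2^{l+2}\le|k|<2^{l+3}}|c_k(g)| .
\]
Then $V_{l+1}\le V_l+\Gamma_l$ and $V_l(I)\le CN_l\mu(5I)$. With $\kappa=(\alpha-1)/2>0$, put
\[
\delta_l(b)=N_lb\,(B_{2^l}/b)^\alpha=(N_lB_{2^l})^\alpha(N_lb)^{-2\kappa}.
\]

\begin{Lem}\label{lem:2}
Let $E\subset G_M$, let $\cI_b$ be the family of dyadic intervals of length $b$ that meet $E$, and let $v_l(s)=\sum_{J\in\cI_s}V_l(J)$. Then, for all $l$ and $b$,
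\begin{equation}\label{eq:key}
\sum_{I\in\cI_b}\Gamma_l(I)\le C\delta_l(b)+C\sum_{b\le s\le1}\big(\delta_l(s)v_l(s)\big)^{1/2}.
\end{equation}
If the field is linear, $p$ is bounded, $x\in G_M$ and $B_{2^l}\le b$, then $N_le_l(I_b(x))\le C\delta_l(b)$ and
\begin{equation}\label{eq:keylin}
\frac{\Gamma_l(I_b(x))}b\le C\delta_l(b)+C\sum_{b\le s\le1}\Big(\delta_l(s)\frac{V_l(I_s(x))}s\Big)^{1/2}.
\end{equation}
\end{Lem}

We postpone the proof to Section~\ref{sec:proofs}. Note that a point belongs to $5I$ for at most six dyadic intervals $I$ of a given length.

\begin{proof}[Proof of Proposition~\ref{prop:1}]
Fix $M$ and take $E=G_M$. Choose a summable sequence of integer powers of two, $u_l\ge(N_lB_{2^l})^{\alpha/(\alpha+1)}$, and $l_0$ such that $u_l\le1$ for $l\ge l_0$. Put $r_l=u_l/N_l$. Then $\delta_l(b)\le u_l^2(r_l/b)^{2\kappa}$. Let $v_l=\sup_sv_l(s)$, which is at most $CN_l$. For $l\ge l_0$, inequality \eqref{eq:key} gives
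\begin{equation}\label{eq:wide}
\sum_{I\in\cI_b}\Gamma_l(I)\le Cu_l(r_l/b)^\kappa(1+\sqrt{v_l}),\qquad r_l\le b\le1 .
\end{equation}

For narrower windows we count close pairs at scale $r_l$. Let
\[
\Pi_l=u_l+\sum_{J\in\cI_{r_l}}\ \sum_{2^{l+2}\le|k|<2^{l+3}}h_J(X_0)h_J(X_k).
\]
Since $N_l\mu(5J)\le Cu_l$, the case $b=r_l$ of \eqref{eq:wide} shows that
\[
\E\Pi_l\le u_l+\sum_{J\in\cI_{r_l}}\big(\Gamma_l(J)+CN_l\mu(5J)^2\big)\le Cu_l(1+\sqrt{v_l}).
\]
If $b<r_l$ and $I\in\cI_b$, then $5I\subset3J$ for the $J\in\cI_{r_l}$ containing $I$. Also $|c_k(g)|\le C\PP(X_0,X_k\in5I)+C\mu(5I)^2$ for $g\in\cL(I)$. Therefore
\begin{equation}\label{eq:narrow}
\Gamma_l(I)\le C\,\E\big[\Pi_l\one\{X_0\in5I\}\big],\qquad I\in\cI_b,\ b<r_l .
\end{equation}
(Domination by one integrable weight is in the spirit of~\cite{Vie}.) Together, \eqref{eq:wide} and \eqref{eq:narrow} cover all widths, and they give
\[
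v_{l+1}\le v_l+Cu_l(1+\sqrt{v_l}).
\]
Hence $1+v_{l+1}\le(1+v_l)(1+Cu_l)$, and $\sup_lv_l<\infty$.

We now pass to individual points. By \eqref{eq:wide},
\[
\int_{G_M}\sum_b\frac1b\sum_{l\ge l_0:\,r_l\le b}\Gamma_l(I_b(x))\,dx\le C\sum_{l\ge l_0}u_l\sum_{b\ge r_l}(r_l/b)^\kappa<\infty .
\]
So, for almost every $x\in G_M$, the $b$-th term of the integrand tends to zero as $b\to0$. Next, for $L\ge l_0$, the finite measure $A\mapsto\E[\sum_{l\ge L}\Pi_l\one\{X_0\in A\}]$ has a density $q_L$. These densities decrease with $L$ and their integrals tend to zero, so $q_L\downarrow0$ almost everywhere. By \eqref{eq:narrow} and Lebesgue's theorem, for almost every $x\in G_M$ and every $L\ge l_0$,
\[
\limsup_{b\to0}\frac1b\sum_{l\ge L}\Gamma_l(I_b(x))\le Cq_L(x).
\]
This proves \eqref{eq:R1}.

Finally, $\int_{G_M}N_le_l(I_b(x))\,dx\le N_lb\sum_{I\in\cI_b}e_l(I)\le12\delta_l(b)$. As $G_M$ is bounded, the Cauchy--Schwarz inequality gives
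\[
\int_{G_M}\big(N_le_l(I_b(x))\big)^{1/2}dx\le Cu_l^{(\alpha+1)/2}(N_lb)^{-\kappa}.
\]
This is summable over the pairs $(l,b)$ with $N_lb\ge\lambda$. Taking $\lambda=1,\frac12,\frac13,\dots$ proves \eqref{eq:R2} almost everywhere on $G_M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2}]
Every $x$ lies in some $G_M$, because $p$ is bounded. Put $w_l=\sup_sV_l(I_s(x))/s$, a finite nondecreasing sequence. Condition~\ref{cond:D} gives
\begin{equation}\label{eq:triv}
\Gamma_l(I_b(x))/b\le CN_lb .
\end{equation}
Let $\eta_l=N_lB_{2^l}$ in case (i) and $\eta_l=(l+1)N_l^{3/2}B_{2^l}$ in case (ii), so that $\eta_l\to0$. For $0<\lambda\le1$ we claim that
\begin{equation}\label{eq:point}
\Gamma_l(I_b(x))/b\le C_\lambda\,\eta_l^{1/2}(N_lb)^{-\kappa}(1+\sqrt{w_l})\qquad\text{if }\eta_l\le\lambda\le N_lb .
\end{equation}
In case (i) this follows from \eqref{eq:keylin}. In case (ii) use \eqref{eq:key} with $E=\{x\}$. There $\delta_l(b)/b\le\eta_l^2(N_lb)^{-2}$, and the sum has at most $C_\lambda(l+1)$ terms, each at most $(N_lw_l)^{1/2}B_{2^l}$.

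Take $\lambda=1$, and use \eqref{eq:triv} when $N_lb<1$ and \eqref{eq:point} otherwise. The finitely many $l$ with $\eta_l>1$ are also covered by \eqref{eq:triv}. Summing over $l<L$ gives $w_L\le C(1+\sqrt{w_L})$, so $w_L$ is bounded. The same split with a general $\lambda$ now gives
\[
\limsup_{b\to0}\frac1b\sum_l\Gamma_l(I_b(x))\le C\lambda,
\]
because $N_lb\ge\lambda$ forces $l\to\infty$. This proves \eqref{eq:R1}. For \eqref{eq:R2}, use $N_le_l\le C\delta_l(b)$ in case (i), and the trivial bound $N_le_l\le\delta_l(b)/b$ in case (ii).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:3}]
Let $x$ be regular and $g_n(y)=K((x-y)/b_n)$. First let $K$ be any Lipschitz function with compact support. We claim that for each $k$,
\begin{equation}\label{eq:ck}
c_k(g_n)/b_n\to p_k(x)\int K^2 .
\end{equation}
In Theorem~\ref{thm:3} this is immediate from Condition~\ref{cond:D} and the continuity of $p$ at $x$. For Theorem~\ref{thm:1}, let $q_{k,j}$ be the density of $A\mapsto\PP(X_0\in A,\ 0<|X_k-X_0|\le1/j)$. Outside a null set, $x$ is a Lebesgue point of every $p_k$ and every $q_{k,j}$, and $q_{k,j}(x)\to0$ as $j\to\infty$. At such a point the event $X_k\ne X_0$ contributes $o(b_n)$ to $\E g_n(X_0)g_n(X_k)$, and the event $X_k=X_0$ contributes $b_np_k(x)\int K^2+o(b_n)$. Since $\E g_n(X_0)=O(b_n)$, this proves \eqref{eq:ck}.

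There are dyadic $s_n\asymp b_n$ and a constant $c>0$ with $c(s_n/b_n)^{1/2}g_n\in\cL(I_{s_n}(x))$. By \eqref{eq:var} and \eqref{eq:ck}, $\sum_kp_k(x)<\infty$. By \eqref{eq:R1},
\[
\Var\xi_n(x)=\sum_k\frac{|\Lambda_n\cap(\Lambda_n+k)|}{|\Lambda_n|}\,\frac{c_k(g_n)}{b_n}\to\sum_k\pi_kp_k(x)\int K^2 .
\]
Theorem~\ref{thm:5} gives the result for such $K$.

For a general kernel, let $\chi$ be the trapezoid equal to $1$ on $[-1,1]$ and $0$ outside $[-2,2]$, and let $\chi_r(y)=\chi((x-y)/r)$. The first part applies to $K(u)\chi(u/T)$ for each $T\ge1$. So it suffices to prove
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\,(|\Lambda_n|b_n)^{-1/2}\big\|S_n\big(g_n(1-\chi_{Tb_n})\big)\big\|_2\le CT^{-1/2}.
\end{equation}
Write $g_n(1-\chi_{Tb_n})=\sum_rg_n(\chi_{2r}-\chi_r)+f$, where $r$ runs over the numbers $2^jTb_n\le b_*/4$, $j\ge0$. The $r$-th term is supported in $r\le|y-x|\le4r$ and has Lipschitz constant at most $Cb_n/r^2$. It is therefore $Cb_n/r$ times an element of $\cL(I_s(x))$, with $2r\le s<4r$. By \eqref{eq:var} it contributes at most $C(b_n/r)^{1/2}$ to \eqref{eq:tail}, and these bounds sum to $CT^{-1/2}$.

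The remainder satisfies $|f(y)-f(z)|\le Cb_n\rho(y,z)$. So $f_{i,l}=\E[f(X_i)\mid\epsilon_j,\,|j-i|<2^l]$ is within $Cb_nB_{2^l}^{\alpha/2}$ of $f(X_i)$ in $L^2$. The field $f_{i,0}$ is i.i.d., and $f_{i,l+1}-f_{i,l}$ is centered and $2^{l+2}$-dependent. Hence
\[
\|S_n(f)\|_2\le Cb_n|\Lambda_n|^{1/2}\Big(1+\sum_l(N_lB_{2^l}^\alpha)^{1/2}\Big).
\]
The series converges, since $N_lB_{2^l}$ is bounded and $\alpha>1$. This proves \eqref{eq:tail}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

Each construction proceeds in stages, now indexed by $s=1,2,\dots$. Stage $s$ inflates the fluctuations at one sample size $n_s$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
It is enough to obtain $B_m\le C\beta_m$ with $C=C(d)$, since $\beta$ can be replaced by a small multiple. Let $\gamma_l=\beta_{2^l}^\alpha-\beta_{2^{l+1}}^\alpha$. For $l\ge1$ and $2^{l-1}\le|k|<2^l$, let $t_k$ be the largest element of $\{0\}\cup\{\frac12,\frac14,\dots\}$ that does not exceed $(\gamma_l/N_l)^{1/(\alpha+1)}$. Then
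\begin{equation}\label{eq:tk}
\sum_{|k|\ge m}t_k^{\alpha+1}\le C\beta_m^\alpha,\qquad\sum_{k\ne0}t_k=\infty .
\end{equation}
Indeed, $\beta_{2^l}^{\alpha/(\alpha+1)}\le\sum_{j\ge l}\gamma_j^{1/(\alpha+1)}$, so the hypothesis forces $\sum_lN_l(\gamma_l/N_l)^{1/(\alpha+1)}=\infty$.

\emph{A field with many ties.} Take a finite set $F$ of sites with $t_k>0$ and $T=\sum_{k\in F}t_k\ge1$, and list it in order of nondecreasing $|k|$. Give each site a uniform variable $U_i$ on $[0,1)$ and, with probability $1/T$, a mark, all independently. Call $k\in F$ \emph{admissible} for $i$ if $i+k$ is marked and $U_{i+k}$ lies in the same dyadic interval of length $t_k$ as $U_i$. If $k$ is the first admissible element, put $Z_i=U_{i+k}$ and say that $i$ copies $i+k$. If there is none, put $Z_i=U_i$.

Flipping a given binary digit of all the $U_j$ preserves their law and admissibility, and flips that digit of all the $Z_i$. Hence $Z_0$ is uniform, and remains so conditionally on $Z_k=Z_0$ whenever this event has positive probability. Let $H$ be the number of sites that copy $0$. By stationarity,
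\[
\E H=\PP(0\text{ copies some site})=1-\prod_{k\in F}(1-t_k/T)\ge1-e^{-1}.
\]
Since $H=0$ unless $0$ is marked,
\begin{equation}\label{eq:ties}
\sum_k\PP(Z_k=Z_0)\ge\sum_{j,k}\PP(0\text{ and }k\text{ copy }j)=\E H^2\ge T(\E H)^2\ge T/3 .
\end{equation}
Let $[z]_D$ denote $z$ truncated to $D$ binary digits. Let $\hat Z_0$ be defined as $Z_0$, but using only the $k\in F$ with $|k|<m$. The two differ only if the first admissible $k$ has $|k|\ge m$, and then they share a dyadic interval of length $t_k$. So, by \eqref{eq:tk},
\begin{equation}\label{eq:Z}
\E\big|[Z_0]_D-[\hat Z_0]_D\big|^\alpha\le\sum_{|k|\ge m}t_k^{\alpha+1}\le C\beta_m^\alpha .
\end{equation}

\emph{Concatenation.} Take independent fields $Z^s$ of this kind, with parameters $T_s$, and integers $D_s\ge1$. Put $\tau_1=1$, $\tau_{s+1}=2^{-D_s}\tau_s$ and
\[
X_i=\sum_{s\ge1}\tau_s[Z_i^s]_{D_s}.
\]
Then $X_0$ is uniform, and $B_m\le C\beta_m$ by \eqref{eq:Z}. The first digit of $Z^s_i$ is that of $U_i^s$, and these digits are independent over $i$ and $s$. Hence there are no ties.

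We choose the parameters inductively. Suppose that $Y_i=\sum_{r<s}\tau_r[Z^r_i]_{D_r}$ has been defined. For some $R$, the variables $Y_0$ and $Y_k$ are independent when $|k|>R$, and then they agree with probability $\tau_s$. The field $X_i^s=Y_i+\tau_sZ_i^s$ is uniform and has finite range. For $|k|>R$, its density $p_k$ equals $\tau_s\PP(Z_k^s=Z_0^s)$ on $[0,1]$. By \eqref{eq:tk} and \eqref{eq:ties}, we can take $T_s$ so large that these densities sum to at least $s^4$.

Let $\xi_n^s$ be the statistic formed from $X^s$. By Theorem~\ref{thm:1}, for almost every $x\in[0,1]$ it has a normal limit with variance at least $s^4\int K^2$. So there is $n_s>n_{s-1}$ such that $\PP(|\xi^s_{n_s}(x)|\le s+1)\le C/s$ for all $x\in[0,1]$ outside a set of measure $2^{-s}$. Here $C$ depends only on $K$. Whatever the later stages are, $|X_i-X_i^s|\le\tau_{s+1}$. As $K$ is Lipschitz, a large $D_s$ ensures $|\xi_{n_s}(x)-\xi^s_{n_s}(x)|\le1$ for all $x$. The Borel--Cantelli lemma, applied in $x$, finishes the proof.
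\end{proof}

For Theorem~\ref{thm:4} we use a result of Chen and Shao~\cite[Theorem 2.6]{CS}. Let $\{Y_u\}$ be a centered $1$-dependent field on a finite subset of $\Zd$, whose sum has variance $\tau^2$. Then
\begin{equation}\label{eq:CS}
\sup_z\Big|\PP\Big(\sum_uY_u\le\tau z\Big)-\int_{-\infty}^z\varphi\Big|\le C(d)\,\tau^{-3}\sum_u\E|Y_u|^3 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:4}(i)]
The idea is to give the density of the leading terms a ripple of wavelength comparable to $b_n$, and to let a distant block of small coefficients shift its phase slowly. The ripple disappears from the marginal density but not from the covariances.

A \emph{model} consists of a finite causal set $A\ni0$, coefficients $a_j\in(0,1]$ for $j\in A$ with $a_0=1$, and an innovation density $\varphi P/\int\varphi P$. Here $P(y)=1+\sum c_\omega\cos\omega y$ is a finite sum with $c_\omega>0$ and $\sum c_\omega<1/2$. This density lies between $\varphi/3$ and $3\varphi/2$. Its characteristic function $\phi$ is positive, and comparison with $\varphi$ in $1-\phi(u)=\E(1-\cos u\epsilon_0)$ gives
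\begin{equation}\label{eq:phi}
1-u^2\le\phi(u)\le e^{-c\min(1,u^2)} .
\end{equation}

\emph{Extending a model.} Fix $\theta>0$ with $\int K(u)e^{-\mathrm i\theta u}du\ne0$. Take a model, with marginal density $p^\circ$, and a small $\eta>0$. For large $n$ put
\[
b=b_n,\quad t=\theta/b,\quad\ell=\log n,\quad m=\big\lceil(\ell^{4d+3}/b)^{1/d}\big\rceil,\quad a=\ell/(tm^{d/2}).
\]
Add to $P$ a term $\eta\cos(ta_jy)$ for each distinct value of $a_j$, $j\in A$. Give the coefficient $a$ to every site of $F=\{m,\dots,2m-1\}^d$. Note that $m=o(n)$ and
\begin{equation}\label{eq:a}
a\le C(d,\gamma,\theta)\,m^{-3d/2}\log^{4d+4}m .
\end{equation}
Write the new field as $X_i=U_i+W_i$, where $U_i$ comes from $A$ and $W_i$ from $F$. Let $\phi_n$ be the new characteristic function of the innovations. We prove two claims as $n\to\infty$, with the old model and $\eta$ fixed.

\emph{Claim 1: the new marginal density, and each of its derivatives, converges uniformly to the old one.} Its Fourier transform is $\phi_n(au)^{m^d}\prod_{j\in A}\phi_n(a_ju)$. Let $a_*=\min_Aa_j$. For $|u|\le a_*t/2$ we have $\phi_n(a_ju)=\phi(a_ju)+O(e^{-ct^2})$, and $\phi_n(au)^{m^d}\to1$ for fixed $u$. For $|u|>a_*t/2$, \eqref{eq:phi} gives $\phi_n(au)^{m^d}\le e^{-c\ell^2}$, while $\int|u|^r\phi_n(u)\,du=O(t^r)$. So the Fourier transforms converge in $L^1((1+|u|)^rdu)$ for every $r$.

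\emph{Claim 2: for each $R$, $\sup_{|x|\le R}\PP(|\xi_n(x)|\le R)\to0$ in the new model.} Let $\varphi_\sigma$ be the $\cN(0,\sigma^2)$ density, and take $\sigma^2=\sum_Aa_j^2$. The convolution over $j\in A$ of the functions $\varphi_{a_j}(y)e^{\mathrm i\omega_jy}$ is
\[
\varphi_\sigma(y)e^{\mathrm i\omega y}\exp\Big(-\frac12\sum_ja_j^2(\omega_j-\omega)^2\Big),\qquad\omega=\sigma^{-2}\sum_ja_j^2\omega_j .
\]
Expand the density of $U_0$ into such terms. A term that uses a new frequency is $O(e^{-ct^2})$, unless all the $\omega_j$ are new and equal. A new $\omega_j$ has the form $\pm ta_{j'}/a_j$. Considering the largest and the smallest $a_j$ shows that a common value must be $\pm t$. Thus, for a constant $\eta'>0$, the density of $U_0$ is
\[
p^\circ(y)+\eta'\varphi_\sigma(y)\cos ty+O(e^{-ct^2}),
\]
uniformly in $y$. With $g(y)=K((x-y)/b)$, it follows that
\[
\Psi(w):=\E g(U_0+w)=b\big[p^\circ(x)+\operatorname{Re}(ze^{-\mathrm itw})+O(|w|+b^{1/2})\big],
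\]
where $z=\eta'\varphi_\sigma(x)e^{\mathrm itx}\int K(u)e^{-\mathrm i\theta u}du$. For $|x|\le R$ we have $|z|\ge c$.

We test $S_n(g)$ against $\zeta_k=e^{\mathrm itW_k}$. If $|k|\ge2m$, then $\zeta_k$ is independent of $(X_0,\zeta_0)$. Let $|k|<2m$. Resampling in $\zeta_k$ the innovations that enter $U_0$ changes it by $O(ta)$ in $L^2$. Since $\|g(X_0)\|_2\le Cb^{1/2}$ and $ta\le b^{1/2}\ell^{-2d-1/2}$,
\[
\E g(X_0)\zeta_k=\E\Psi(W_0)\zeta_k+o(b\ell^{-2d}).
\]
Moreover $\E|W_0|\le C\ell b$, and by \eqref{eq:phi} both $\E\zeta_k$ and $\E\zeta_0\zeta_k$ are $O(e^{-c\ell^2})$. Hence, uniformly in $|k|<2m$,
\[
\E\bar g(X_0)\zeta_k=\tfrac12bz\,\phi_n(ta)^{|F\triangle(F+k)|}+o(b\ell^{-2d}).
\]
The power of $\phi_n(ta)$ is positive. It is at least $c$ for $|k|\le m/\ell^2$, by \eqref{eq:phi} and $|F\triangle(F+k)|\le2d|k|m^{d-1}$. So $|\E S_n(g)\sum_{k\in\Lambda_n}\zeta_k|\ge cn^dm^db\ell^{-2d}$. The variance of $\sum_{k\in\Lambda_n}\zeta_k$ is at most $Cn^dm^d$, and the Cauchy--Schwarz inequality gives
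\[
\Var\xi_n(x)\ge cm^db\,\ell^{-4d}\ge c\ell^3 .
\]

Now split $S_n(g)$ into sums over cubes of side $2m$. There are $O(n^db)$ of them, and they are $1$-dependent. Given the lexicographically earlier innovations, $X_i$ has a bounded density, so $|g(X_i)|$ has conditional mean at most $Cb$. Each block sum therefore has third absolute moment $O((1+m^db)^3)=O(\ell^{12d+9})$. The right side of \eqref{eq:CS} is $O(\ell^{12d+9}(n^db)^{-1/2})$, which tends to zero. Claim 2 follows.

\emph{Iteration.} Start from $A=\{0\}$ and $P=1$. Let $\psi_s(y)=\min(1,(s+1-|y|)_+)$. At stage $s$, extend the current model with a small $\eta$ and then a large $n=n_s>n_{s-1}$. By the two claims we can arrange that the marginal density and its first $s$ derivatives change by at most $2^{-s}$, and that
\begin{equation}\label{eq:stage}
\sup_{|x|\le s}\E\psi_s(\xi_{n_s}(x))<1/s .
\end{equation}
The left side of \eqref{eq:stage} is continuous under weak convergence of the law of $(X_i)_{i\in\Lambda_{n_s}}$, as the functions involved are uniformly bounded and uniformly Lipschitz. An extension changes the innovation law by $O(\eta)$ in total variation, and $\Var W_0\to0$. So we can also preserve \eqref{eq:stage} for all earlier stages.

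The functions $P$ converge uniformly. By \eqref{eq:a} the limiting coefficients have the stated decay, so the finite-dimensional laws converge to those of a causal linear field. Its marginal density is smooth, and it is positive because the innovation density is. It satisfies \eqref{eq:stage}, with $\le$, for all $s$, which excludes tightness at every $x$. Finally, if $k$ is lexicographically positive, then $X_0$ does not involve $\epsilon_k$. Hence $(X_0,X_k)$ has a density bounded by $(3\varphi(0)/2)^2$, and Condition~\ref{cond:D} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}(ii)]
Choose a continuous $\chi$, supported in a compact interval not containing $0$, with $|\chi|\le1/2$, $\int\chi=0$ and $\int K\chi\ne0$. Put $\chi_s(y)=\chi((\frac12-y)/b_{n_s})$ and $m_s=\lceil(s/b_{n_s})^{1/d}\rceil$. Let $n_s$ grow so fast that the supporting intervals $J_s$ of the $\chi_s$ are disjoint subsets of $[0,1]$, and that $m_{s+1}\ge2m_s$, $m_s\ge e^{s^2}$ and $m_s/n_s\to0$.

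Take independent i.i.d.\ standard normal fields, one for each $s$, and let $\sigma_i^s$ be the sign of the sum of the $s$-th field over $|j-i|<m_s$. Given the signs, generate $X_i$ from an independent uniform $U_i$ by the quantile transform of the density $1+\sum_s\sigma_i^s\chi_s$ on $[0,1]$. Then $X_0$ is uniform and Condition~\ref{cond:D} holds. The transform preserves each $J_s$ and is the identity elsewhere. Hence
\[
B_m^2\le\sum_{s:\,m_s>m}|J_s|^3\le C\sum_{s:\,m_s>m}s^3m_s^{-3d}=O(m^{-3d}\log^2m).
\]

Given the signs, $\xi_n(1/2)$ has uniformly bounded variance. Its conditional mean is a sum of independent terms, one for each stage. For $n=n_s$, the $s$-th term is $(b_n/n^d)^{1/2}(\int K\chi)\sum_{i\in\Lambda_n}\sigma_i^s$. The correlations of the $\sigma_i^s$ are nonnegative, and at least $c$ at lags up to $m_s$. So this term has variance at least $cb_nm_s^d\ge cs$. By \eqref{eq:CS}, applied to cubes of side $2m_s$, its distribution function is within $O((m_s/n_s)^{d/2})$ of a normal one. Consequently $|\xi_{n_s}(1/2)|\to\infty$ in probability.
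\end{proof}

\section{Proofs}\label{sec:proofs}

Both lemmas use the following elementary bounds. Let $|I|=b$ and $g\in\cL(I)$. With $\Delta=\rho(y,z)$,
\begin{gather}
|g(y)-g(z)|\le5\min(1,\Delta/b)\,\one\{y\in5I\text{ or }z\in5I\},\label{eq:lip}\\
\min(1,\Delta/b)^2(1+\Delta/b)^\alpha\le4(\Delta/b)^\alpha.\label{eq:elem}
\end{gather}
The second holds because $\alpha\le2$.

\begin{proof}[Proof of Lemma~\ref{lem:1}]
Let $b=|I|$, pick $x\in I\cap G_M$, and put $\omega=(1+\rho(Y',x)/b)^{-\alpha}$. We have $\PP(\rho(Y',x)\le r)\le Mr$ for all $r>0$. As $\alpha>1$, this gives $\E\omega\le Cb$. If $Y$ or $Y'$ lies in $5I$, then $\rho(Y',x)\le3b+\rho(Y,Y')$. So \eqref{eq:lip} and \eqref{eq:elem} give
\[
\E\big[(g(Y)-g(Y'))^2/\omega\big]\le Ce(I;Y,Y').
\]
By independence, $\E\omega W^2\le Cb\,\E W^2$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:2}]
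Write $m=2^l$, $N=m^d$, $B=B_m$ and $Q=\{0,\dots,m-1\}^d$. Then
\[
N\sum_{4m\le|k|<8m}|c_k(g)|\le\sum_{Q'}\ \sum_{i\in Q,\,j\in Q'}|c_{j-i}(g)|,
\]
where $Q'$ runs over the cubes $Q+mu$ with $u\in\Zd$ and $4\le|u|\le8$. Their number depends only on $d$, so we fix one of them.

Let $X'$ be the field obtained by keeping the innovations at distance less than $m$ from $Q$ and resampling all the others. Define $X''$ likewise from $Q'$, with a second independent copy. The two sets of retained innovations are disjoint. Hence $X'$ and $X''$ are independent copies of the whole field. Put
\[
\Delta_i=\rho(X_i,X_i'),\quad D_i=g(X_i)-g(X_i'),\quad\chi_i(I)=\one\{X_i\in5I\text{ or }X_i'\in5I\}
\]
for $i\in Q$, and define $\Delta_j$, $D_j$, $\chi_j(I)$ for $j\in Q'$ using $X''$. By \eqref{eq:third}, $\|\Delta_i\|_\alpha$ and $\|\Delta_j\|_\alpha$ are at most $2B$. By independence,
\[
c_{j-i}(g)=\E D_i\bar g(X''_j)+\E\bar g(X'_i)D_j+\E D_iD_j .
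\]
Split the last term according to whether $\Delta_j\le\Delta_i$. By the symmetry between $Q$ and $Q'$, it suffices to fix $i\in Q$ and to bound
\[
T_1(I)=\sup_{g\in\cL(I)}\sum_{j\in Q'}|\E D_i\bar g(X_j'')|,\qquad
T_2(I)=\sup_{g\in\cL(I)}\sum_{j\in Q'}\E\big[|D_iD_j|\one\{\Delta_j\le\Delta_i\}\big].
\]

\emph{The term $T_1$.} For suitable signs, the sum equals $\E D_iW$ with $W=\sum_j\pm\bar g(X_j'')$. This $W$ is independent of $X_i'$, and $\E W^2\le NV_l(I)$. By Lemma~\ref{lem:1},
\begin{equation}\label{eq:T1}
T_1(I)\le C\big(Nb\,e(I;X_i,X_i')\,V_l(I)\big)^{1/2}.
\end{equation}
At most $12$ intervals $I\in\cI_b$ have $\chi_i(I)=1$, so $\sum_Ie(I;X_i,X_i')\le C(B/b)^\alpha$. The Cauchy--Schwarz inequality gives $\sum_IT_1(I)\le C(\delta_l(b)v_l(b))^{1/2}$.

\emph{The term $T_2$.} Let $\psi=\min(1,\Delta_i/b)^2$. By \eqref{eq:lip},
\[
T_2(I)\le25\,\E\big[\psi\chi_i(I)\nu(I)\big],\qquad\nu(I)=\sum_{j\in Q'}\chi_j(I)\one\{\Delta_j\le\Delta_i\}.
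\]
For $2b\le s\le1$, let $\Omega_s$ be the event $s/2<2b+\Delta_i\le s$, and let $I^s\in\cI_s$ be the interval containing $I$. Put $H_J=\sum_{j\in Q'}\bar h_J(X''_j)$, so that $\E H_J^2\le NV_l(J)$. On $\Omega_s$, every $j$ counted by $\nu(I)$ has $X_j''\in3I^s$. Thus
\[
\nu(I)\le N\mu(5I^s)+|H_{I^s}|\le CN(b+\Delta_i)+|H_{I^s}|\qquad\text{on }\Omega_s .
\]
Outside all the $\Omega_s$ we have $2b+\Delta_i>1$, and then $\nu(I)\le N\le2N(b+\Delta_i)$. Therefore
\begin{equation}\label{eq:T2}
T_2(I)\le C\,\E\Big[\psi\chi_i(I)\Big(N(b+\Delta_i)+\sum_s\one_{\Omega_s}|H_{I^s}|\Big)\Big].
\end{equation}
Since $s\le4(b+\Delta_i)$ on $\Omega_s$, the bound \eqref{eq:elem} gives
\begin{equation}\label{eq:psi}
\E\big[\psi N(b+\Delta_i)\big]\le C\delta_l(b),\qquad\E\big[\psi^2\one_{\Omega_s}\big]\le C(B/s)^\alpha .
\end{equation}

On $\Omega_s$, the equality $\chi_i(I)=1$ also implies $X_i'\in3I^s$. So on this event
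\[
\sum_{I\in\cI_b}\chi_i(I)|H_{I^s}|\le12R_s,\qquad R_s^2:=\sum_{J\in\cI_s}\one\{X_i'\in3J\}H_J^2 .
\]
Because $X'$ and $X''$ are independent, $\E R_s^2=\sum_J\mu(3J)\,\E H_J^2\le CsNv_l(s)$. Sum \eqref{eq:T2} over $I$, and use \eqref{eq:psi} and the Cauchy--Schwarz inequality. The result is
\[
\sum_{I\in\cI_b}T_2(I)\le C\delta_l(b)+C\sum_s\big((B/s)^\alpha sNv_l(s)\big)^{1/2},
\]
which completes the proof of \eqref{eq:key}.

\emph{Linear fields.} Write $X_i=U+Y$ with $U=\sum_{|k|<m}a_k\epsilon_{i-k}$. We claim that
\begin{equation}\label{eq:conc}
\sup_y\PP(U+y\in5I)\le Cb\qquad\text{if }|I|=b\ge B .
\end{equation}
We may assume $b<1/2$. For an independent copy $Y'$ of $Y$, Markov's inequality gives $\PP(|Y-Y'|>2b)\le1/2$. So $\PP(|Y-z|\le2b)\ge1/2$ for some $z$. As $U$ and $Y$ are independent, $\frac12\PP(U+y\in5I)\le9b\|p\|_\infty$. This proves \eqref{eq:conc}.

Now take $E=\{x\}$ and $I=I_b(x)$. Condition on all the variables except the $\epsilon_j$ with $|j-i|<m$. This fixes $X''$ and, by linearity, $\Delta_i$. By \eqref{eq:conc}, the conditional mean of $\chi_i(I)$ is at most $Cb$. Hence $Ne(I;X_i,X_i')\le C\delta_l(b)$, and in the same way $Ne_l(I)\le C\delta_l(b)$. In \eqref{eq:T2} we may likewise replace $\chi_i(I)$ by $Cb$. Then \eqref{eq:T1}, \eqref{eq:T2} and \eqref{eq:psi} give
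\[
T_1(I)+T_2(I)\le Cb\,\delta_l(b)+Cb\sum_{b\le s\le1}\big((B/s)^\alpha NV_l(I_s(x))\big)^{1/2},
\]
and \eqref{eq:keylin} follows.
\end{proof}

\end{document}
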